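# Nine equidistant points in the complex projective plane: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every set of nine equidistant points in $\mathbb{CP}^2$ is congruent to one consisting of three equally spaced points on the equator of each coordinate line. The proofs of this theorem by Szöllősi and by Hughston and Salamon rely on Gröbner basis computations. We give a short, self-contained proof by hand, using linear algebra, three of Newton's identities and the pigeonhole principle.

## 1. Introduction

Write $\langle u,v\rangle=u^*v$ for $u,v\in\mathbb C^3$, and let $\omega=e^{2\pi i/3}$. A *SIC set* is a set of nine distinct points $[v_1],\dots,[v_9]$ of $\mathbb{CP}^2$ that are mutually equidistant in the Fubini–Study metric. That is, for some $\kappa\in[0,1)$,
$$|\langle v_i,v_j\rangle|^2=\kappa\,\|v_i\|^2\|v_j\|^2\qquad(i\ne j).$$
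No symmetry is assumed.

For $i=1,2,3$, let $C_i$ be the circle of points whose $i$-th coordinate is zero and whose other two coordinates have equal modulus. Following [4], a *midpoint solution* is a SIC set with three points on each $C_i$.

**Theorem** ([4, Theorem 5.5]). *Every SIC set in $\mathbb{CP}^2$ is congruent modulo $\mathrm{SU}(3)$ to a midpoint solution.*

### Previous work

A one-parameter family of SIC sets appears in Zauner's thesis [6]. I know of two earlier proofs that there are no others, and both are computer-assisted.

- Szöllősi [5] classified the associated Hermitian complex Hadamard matrices of order nine. His key step is a Gröbner basis computation in 11 variables involving 225 minors, reported to take about five hours and nearly 30 GB of memory. A computer-assisted case analysis follows.
- Hughston and Salamon [4] fix two points and use a moment map and trigonometry to reach four large polynomial equations in four unknowns. They analyse these with Gröbner bases of quotient ideals, followed by a case analysis and a count of solutions.

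Recently Fickus, Jasper and Mixon [3] proved that there is no equiangular tight frame of $n$ vectors in $\mathbb C^d$ with $d^2-d+1<n<d^2$. This recovers another computational result of [5], the case $(d,n)=(3,8)$. Their theorem does not cover $n=d^2$.

### What is new

The contribution is the proof, which needs no machine computation and assumes no result about SIC sets. It has two new steps.

1. Appleby, Bengtsson, Flammia and Goyeneche [1, Corollary 5] observed that the Hadamard matrices in question are closed under entrywise squaring. We square *twice*, which shows that certain nine numbers of modulus one have vanishing first, second and fourth power sums. Newton's identities then make these numbers invariant under multiplication by $\omega$ (Lemma 3). This is the structural fact for which [5] uses a Gröbner basis.
2. We deduce that five of the nine points lie on a union of two lines, so that three are collinear (Lemma 5). This replaces the case analyses.

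The other ingredients are known, and we prove them in full. Lemma 1 is standard, and Lemma 2 is the observation from [1]. The coordinates in Lemma 4, and the final step from a collinear triple to a midpoint solution, are adapted from [4, Lemmas 6.1 and 7.2].

## 2. Triple products

Fix a SIC set, and **always choose representatives with $\|v_i\|^2=2$**. To *rephase* a vector is to multiply it by a scalar of modulus one.

Call a $9\times9$ matrix $H$ *admissible* if it is Hermitian, all its entries have modulus $1$, its diagonal entries equal $1$, and $H^2=9I$.

**Lemma 1.** *We have $|\langle v_i,v_j\rangle|=1$ for $i\neq j$. If $G=(\langle v_i,v_j\rangle)$ is the Gram matrix, then $H=3I-G$ is admissible.*

*Proof.* The projections $P_i=\frac12v_iv_i^*$ satisfy $\operatorname{tr}(P_iP_j)=(1-\kappa)\delta_{ij}+\kappa$. These numbers form a positive definite matrix, so the $P_i$ are a basis of the nine-dimensional real space of Hermitian $3\times3$ matrices. Write $I=\sum c_iP_i$. Taking the trace, and then the trace against $P_j$, gives
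$$\sum c_i=3,\qquad 1=(1-\kappa)c_j+3\kappa .$$
So the $c_j$ are all equal, whence $c_j=\frac13$ and $\kappa=\frac14$. This is the first claim.

It also follows that $\sum v_iv_i^*=6I$. Hence $G^2=6G$ and $H^2=9I$. The diagonal entries of $H$ are $3-2=1$. ∎

Let $\circ$ denote the entrywise product of matrices or vectors.

**Lemma 2.** *If $H$ is any admissible matrix, then $K=H\circ H$ is admissible.*

*Proof.* Only $K^2=9I$ needs proof. The eigenvalues of $H$ are $\pm3$ and sum to $9$, so $G=3I-H$ has rank three. Let $g_1,g_2,g_3$ span its column space. The six vectors $g_r\circ g_s$ with $r\le s$ span a space containing every column of
$$G\circ G=3I+K .$$
So this matrix has rank at most six, and the eigenvalues of $K$ can be listed as $-3,-3,-3,\lambda_1,\dots,\lambda_6$, all real.

Since $\operatorname{tr}K=9$ and $\operatorname{tr}K^2=\sum|K_{ij}|^2=81$, we have $\sum\lambda_r=18$ and $\sum\lambda_r^2=54$. Therefore
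$$\sum(\lambda_r-3)^2=54-108+54=0 .$$
All eigenvalues of $K$ are thus $\pm3$, and $K^2=9I$. ∎

**Lemma 3.** *Let $H$ be admissible, and put $x_k=H_{12}H_{2k}H_{k1}$ for $1\le k\le9$. The multiset $\{x_1,\dots,x_9\}$ is invariant under multiplication by $\omega$. In particular, $x_k=\omega^2$ for at least two indices $k\ge3$.*

*Proof.* Let $p_m=\sum_kx_k^m$, and let $e_m$ be the $m$-th elementary symmetric function of the $x_k$. We have $p_1=H_{12}(H^2)_{21}=0$. By Lemma 2, the same calculation applies to the entrywise square and the entrywise fourth power of $H$. Hence
$$p_1=p_2=p_4=0 .$$
Newton's identities
$$e_1=p_1,\qquad 2e_2=e_1p_1-p_2,\qquad 4e_4=e_3p_1-e_2p_2+e_1p_3-p_4$$
give $e_1=e_2=e_4=0$. Since $|x_k|=1$, we have $e_{9-m}=e_9\,\overline{e_m}$, so also $e_8=e_7=e_5=0$. Thus
$$\prod_{k=1}^9(t-x_k)=t^9-e_3t^6+e_6t^3-e_9$$
is a polynomial in $t^3$, which proves the invariance. Finally $x_1=x_2=1$, so $\omega^2$ also occurs at least twice. ∎

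## 3. Proof of the theorem

Label any two points of the SIC set $[v_1]$ and $[v_2]$, and rephase $v_2$ so that $\langle v_1,v_2\rangle=1+\omega=-\omega^2$. Pairs of vectors with the same Gram matrix are unitarily equivalent. So after a unitary transformation we may assume
$$v_1=(0,1,-\omega),\qquad v_2=(0,1,-\omega^2).\tag{1}$$

**Lemma 4.** *Assume (1), and let $v_k=(a,b,c)$ with $k\ge3$. Then $\bar bc$ is real, so $v_k$ can be rephased to make $b$ and $c$ real. Whenever $b$ and $c$ are real,*
$$b^2+bc+c^2=1,\qquad |a|^2=(b+c)^2.\tag{2}$$

*Proof.* Both $\langle v_1,v_k\rangle=b-\omega^2c$ and $\langle v_2,v_k\rangle=b-\omega c$ have modulus $1$, so
$$0=|b-\omega c|^2-|b-\omega^2c|^2=2\sqrt3\,\operatorname{Im}(\bar bc).$$
For real $b$ and $c$ we get $1=|b-\omega c|^2=b^2+bc+c^2$. Then $|a|^2=2-b^2-c^2=(b+c)^2$. ∎

We shall also use the following fact about two points on the same circle $C_i$: if $|\alpha|=|\beta|=1$, then
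$$|1+\bar\alpha\beta|=1\iff\beta=\omega^{\pm1}\alpha.\tag{3}$$
It shows in particular that each $C_i$ contains at most three points of a SIC set.

**Lemma 5.** *Every SIC set contains three points on a projective line.*

*Proof.* Assume (1), and let $H=3I-G$ as in Lemma 1. For $k\geq3$, write $v_k=(a,b,c)$ with $b,c$ real. Then
$$x_k=-\langle v_1,v_2\rangle\langle v_2,v_k\rangle\langle v_k,v_1\rangle=\omega^2(b-\omega c)^2 .$$
If $x_k=\omega^2$, then $b-\omega c=\pm1$. This forces $c=0$, and then $|a|=|b|=1$ by (2).

By Lemma 3 this happens for at least two indices. After relabelling and rephasing, we therefore have $v_3=(\alpha,1,0)$ and $v_4=(\beta,1,0)$ with $|\alpha|=|\beta|=1$. By (3), exchanging these two vectors if necessary, $\beta=\omega\alpha$. The unitary matrix $\operatorname{diag}(-\omega\bar\alpha,1,1)$ fixes $v_1$ and $v_2$, and after applying it we have
$$v_3=(-\omega,1,0),\qquad v_4=(-\omega^2,1,0).$$
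This is the pair (1) with the first and third coordinates exchanged. So for $k\ge5$, Lemma 4 holds both as stated and with $a$ and $c$ exchanged.

Let $v_k=(a,b,c)$ with $k\ge5$ and $b\ne0$, and rephase it to make $b$ real. The two forms of Lemma 4 show that $c$ and $a$ are real, and that
$$a^2=(b+c)^2,\qquad c^2=(a+b)^2 .$$
Adding these equations gives $2b(a+b+c)=0$.

Hence each of the five points $[v_5],\dots,[v_9]$ lies on the line $b=0$ or on the line $a+b+c=0$. One of these two lines contains three of them. ∎

**Proof of the Theorem.** By Lemma 5, we can relabel the points so that $[v_1],[v_2],[v_3]$ are collinear. Put this new pair $v_1,v_2$ in the position (1). Then $v_3$ has first coordinate zero, so (2) gives $v_3=(0,1,-1)$ after rephasing.

For $k\ge4$, write $v_k=(a,b,c)$ with $b,c$ real. By Lemma 1 and (2),
$$(b-c)^2=|\langle v_3,v_k\rangle|^2=1=b^2+bc+c^2,$$
so $bc=0$. Since $|a|=|b+c|$, the point $[v_k]$ lies on $C_2$ or $C_3$.

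All nine points therefore lie on $C_1\cup C_2\cup C_3$. Each circle contains at most three of them, and hence exactly three. Finally, every unitary matrix is a scalar multiple of an element of $\mathrm{SU}(3)$, and scalars act trivially on $\mathbb{CP}^2$. ∎

## 4. The congruence classes

For completeness we deduce the full list of SIC sets. For group-covariant SIC sets this list is known; see Appleby [2] and Zhu [7].

By (3), every midpoint solution has the form
$$S(\alpha,\beta,\gamma)=\bigl\{[0,1,-\alpha\omega^j],\ [-\beta\omega^j,0,1],\ [1,-\gamma\omega^j,0]\ :\ j=0,1,2\bigr\}$$
with $|\alpha|=|\beta|=|\gamma|=1$. Conversely, each such set is a SIC set: pairs on one circle are covered by (3), and vectors on different circles share exactly one nonzero coordinate position.

Put $S_u=S(u,u,u)$. This is the orbit of $[0,1,-u]$ under the Weyl–Heisenberg group, which is generated by the cyclic shift of coordinates and $\operatorname{diag}(1,\omega,\omega^2)$.

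**Corollary.** *Every SIC set in $\mathbb{CP}^2$ is congruent modulo $\mathrm{SU}(3)$ to the Weyl–Heisenberg orbit $S_{e^{i\theta}}$ for exactly one $\theta\in[0,\pi/9]$.*

*Proof.* The unitary matrix $\operatorname{diag}(d_1,d_2,d_3)$ multiplies $\alpha,\beta,\gamma$ by $d_3/d_2$, $d_1/d_3$, $d_2/d_1$ respectively. These can be any three numbers of modulus one with product $1$. Also, replacing $\alpha$ by $\omega\alpha$ does not change the set. So the congruence class of $S(\alpha,\beta,\gamma)$ depends only on $(\alpha\beta\gamma)^3$.

By the Theorem, every SIC set is therefore congruent to some $S_{e^{i\theta}}$ with $|\theta|\le\pi/9$. Exchanging two coordinates takes $S_u$ to $S_{\bar u}$, so we may take $\theta\ge0$.

For uniqueness, consider the numbers $-(\langle p,q\rangle\langle q,r\rangle\langle r,p\rangle)^3$, where $p,q,r$ have squared norm $2$ and represent distinct points of $S_u$. They are unchanged by rephasing and by unitary maps. For the displayed representatives, $\langle p,q\rangle^3$ equals $-1$ if the two points lie on the same circle. It equals $-u^{\mp3}$ if $[p]\in C_i$ and $[q]\in C_{i\pm1}$, with indices modulo $3$. The numbers in question thus form the set $\{1,u^9,u^{-9}\}$. For $u=e^{i\theta}$ this set determines $\cos9\theta$, and hence $\theta\in[0,\pi/9]$. ∎
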